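\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\NP}{\textnormal{\textsf{NP}}}

\title{Linear versus Tractable Contracts: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \emph{Bayesian principal-agent} problems, where one payment scheme (a \emph{contract}) must serve an agent whose action and type are both hidden. Castiglioni, Marchesi, and Gatti proved that \emph{linear contracts} secure a $1/\rho$ fraction of the principal's optimal utility up to an additive loss $2^{-\Omega(\rho)}$, and that reducing this loss to $2^{-\omega(\rho)}$ is \NP-hard with any contract. We give short proofs of both statements, with better constants. The first takes one telescoping sum. The second follows from a reduction from independent set whose analysis uses two incentive constraints, and which needs neither label cover nor parallel repetition. The same reduction yields their other hardness result, for a multiplicative loss $O(\ell^{1-\epsilon})$ with $\ell$ types. Finally, a variant shows that this last result holds even with two actions, which settles a question they left open.
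\end{abstract}

\section{Introduction}

In a \emph{principal-agent} problem, an agent takes a costly action that produces a random outcome. The principal sees only the outcome, and she steers the agent by promising a payment for each one. In the \emph{Bayesian} version, costs and outcome distributions also depend on a private type of the agent. A firm that offers the same pay scheme to workers of unknown skill faces such a problem.

The most familiar schemes are \emph{linear contracts}, which hand the agent a fixed share of the reward. They can be far from optimal. However, \citet{cmg21} showed that, in the worst case, no efficient algorithm does substantially better. Their result has two halves, each of which they call a main result. Writing $OPT$ for the optimal utility of the principal, linear contracts achieve $OPT/\rho-2^{-\Omega(\rho)}$ (their Theorem~3), while achieving $OPT/\rho-2^{-\omega(\rho)}$ is \NP-hard (their Theorem~7). They also show that a purely multiplicative loss $O(\ell^{1-\epsilon})$ is \NP-hard to achieve, where $\ell$ is the number of types (their Theorem~5).\footnote{Theorem numbers refer to the arXiv version.}

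\subsection{Original Contributions}

We reprove these three theorems in full. Section~\ref{sec:linear} derives the guarantee for linear contracts from a single inequality, with no induction and no indifference points.

The main simplification is in Section~\ref{sec:hardness}. The original hardness proofs are two separate reductions, one from independent set and one from label cover. In both, each deviation of the agent is replicated into a ladder of actions at geometrically decreasing scales, and incentives must be checked along every ladder. We put the scales \emph{across the types} instead, and we make each deviation a single action whose cost equals its reward. Such an action can never profit the principal, so the ladders and their case analyses disappear. What remains is one instance whose optimal value is an independence number up to a small error (Lemma~\ref{lem:reduction}). Both hardness theorems follow by choosing its parameters. The only outside result we use is the inapproximability of independent set, and for their Theorem~7 the constant-factor version suffices.

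\citet{cmg21} also observe that each constant loss is hard to achieve for some constant number of actions, which grows with the loss. They ask whether good approximations are possible with few actions. Section~\ref{sec:two} shows that a loss $O(\ell^{1-\epsilon})$ is already hard to achieve with two. That section is not needed for the rest of the paper.

\subsection{Related Works}

The closest work is that of \citet{cmg21}, and our reduction recombines two of its ingredients. Types with geometrically decreasing rewards appear in its lower bound for linear contracts (their Theorem~1). Deviations that collect the payments of two conflicting outcomes appear in both of its reductions. The shares $1-2^{-i}$ used in Section~\ref{sec:linear} are also theirs.

Telescoping analyses of linear contracts go back to \citet{drt19}. \citet{gsw21} note that the principal's utility under share $\alpha$ is $(1-\alpha)U'(\alpha)$, where $U$ is the agent's utility, and that $U(1)$ is the optimal welfare. Our Section~\ref{sec:linear} is a discrete form of this identity, and we claim no new idea there. The same authors prove \textsf{APX}-hardness of contract design with five actions.

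Among later works, \citet{cmg22} prove hardness for menus of contracts, again with ladders of actions. \citet{cclxz25} transfer the $\ell^{1-\epsilon}$ hardness to single-parameter types, and \citet{bcc25} study additive approximations for such types. We are not aware of an earlier simplification of the proofs considered here. See \citet{dft24} for a survey of the area.

\section{Preliminaries}

\subsection{The Bayesian Principal-Agent Problem}

An instance has finite sets $\Theta$ of $\ell$ types, $A$ of actions, and $\Omega$ of outcomes. Type $\theta$ occurs with probability $\mu_\theta$. For this type, action $a$ costs $c_{\theta,a}\in[0,1]$ and produces outcome $\omega$ with probability $F_{\theta,a,\omega}$. Outcome $\omega$ is worth $r_\omega\in[0,1]$ to the principal, and $R_{\theta,a}:=\sum_\omega F_{\theta,a,\omega}\,r_\omega$. As in the original model, some action $\bar a$ costs zero for every type. Our constructions list the actions type by type. Padding the lists with copies of $\bar a$ gives a common action set. We write $[k]:=\{1,\dots,k\}$.

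\subsection{Contracts}

A \emph{contract} is a vector $p\in\mathbb{R}_{\ge0}^\Omega$ of payments. Let $P_{\theta,a}:=\sum_\omega F_{\theta,a,\omega}\,p_\omega$. Type $\theta$ plays an action $a$ that maximizes his utility $P_{\theta,a}-c_{\theta,a}$, with ties resolved in the principal's favor. The principal then earns $\pi_\theta:=R_{\theta,a}-P_{\theta,a}$ from this type. Her overall utility is $\sum_\theta\mu_\theta\pi_\theta$, which is computable from $p$ in polynomial time, and $OPT\ge0$ denotes its optimal value. The \emph{linear contract} with share $\alpha\in[0,1]$ is $p=\alpha r$.

Since $\bar a$ is available, the agent's utility is never negative. This gives the following.

\begin{observation}\label{obs:welfare}
Under any contract, if type $\theta$ plays $a$, then $\pi_\theta\le R_{\theta,a}-c_{\theta,a}$.
\end{observation}

\subsection{Approximation Guarantees of Contracts}

A contract is a \emph{$(\rho,g)$-bi-approximation} if its overall utility is at least $OPT/\rho-g$. It has \emph{multiplicative loss} at most $\rho$ if this holds with $g=0$.

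\section{Linear versus Optimal Contracts}\label{sec:linear}

We begin with the positive half of the result.

\begin{theorem}\label{thm:linear}
In any instance and for any integer $I\ge1$, one of the linear contracts $\alpha_i:=1-2^{-i}$, $i\in[I]$, gives the principal utility at least $(OPT-2^{-I})/I$. Hence, for every $\rho\ge1$, some linear contract is a $(\rho,2^{1-\rho})$-bi-approximation.
\end{theorem}

\begin{proof}
Let $U(\alpha):=\sum_\theta\mu_\theta\max_a\{\alpha R_{\theta,a}-c_{\theta,a}\}$ be the agent's expected utility under share $\alpha$, and let $R(\alpha)\in[0,1]$ be the expected reward of the actions he plays. Then $U(0)=0$, and $OPT\le U(1)$ by Observation~\ref{obs:welfare}. If the share changes from $\alpha$ to $\alpha'$, each type can keep his action, so
\[
U(\alpha)-U(\alpha')\le(\alpha-\alpha')R(\alpha).
\]
Apply this to consecutive terms of $0=\alpha_0<\alpha_1<\dots<\alpha_I<1$ and add up. Since $\alpha_i-\alpha_{i-1}=1-\alpha_i$, we get
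\[
OPT\le U(1)-U(0)\le 2^{-I}+\sum_{i\in[I]}(1-\alpha_i)R(\alpha_i).
\]
The $i$-th summand is the principal's utility under $\alpha_i$, which proves the first claim. For the second, take $I=\lfloor\rho\rfloor$.
\end{proof}

For $\rho\ge2$, the choice $I=\lfloor\rho/2\rfloor$ gives a $(\rho,2^{1-\rho/2})$-bi-approximation with $i\le\lfloor\rho/2\rfloor$. This is the exact form proved in Theorems~2 and~3 of \citet{cmg21}.

\section{Linear versus Tractable Contracts}\label{sec:hardness}

Let $\IS(G)$ be the size of a largest independent set of a nonempty graph $G$. We rely on the following standard results.

\begin{theorem}\label{thm:is}
The following problems are \NP-hard.
\begin{enumerate}
\item[(a)] \textnormal{\citep{fglss96,as98}} For any constant $C>1$: given a graph $H$ and a positive integer $k\le|V(H)|$, distinguish $\IS(H)\ge k$ from $\IS(H)\le k/C$.
\item[(b)] \textnormal{\citep{hastad99,zuckerman07}} For any constant $\delta\in(0,1/2)$: given a graph $G$ with $N$ vertices, distinguish $\IS(G)\ge N^{1-\delta}$ from $\IS(G)\le N^{\delta}$.
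\end{enumerate}
\end{theorem}

\subsection{The Reduction}

\begin{lemma}\label{lem:reduction}
Let $G=(V,E)$ be a graph with $V$ partitioned into cliques $V_1,\dots,V_\ell$. Let $K\ge1$ be an integer and $W:=2^{-K-1}$. In time polynomial in $|V|$ and $K$, one can build an instance with $\ell$ types such that
\[
\IS(G)\;\le\;\frac{\ell}{W}\,OPT\;\le\;\IS(G)+4\left\lceil\frac{\ell}{K}\right\rceil .
\]
\end{lemma}

\begin{proof}
\textbf{Construction.}
The outcomes are the vertices of $G$ and two further outcomes $\top$ and $\bot$. Outcome $\top$ has reward $1$, and all others have reward $0$. The types $j\in[\ell]$ are equally likely. Type $j$ has the \emph{scale}
\[
s_j:=2^{-2-(j\bmod K)}\in[W,\tfrac14]
\]
and the actions below. Each listed outcome has probability $s_j$, and the remaining probability goes to $\bot$.
\begin{center}
\begin{tabular}{llcc}
\toprule
Action & Outcomes & Expected reward & Cost\\
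\midrule
$\bar a$ & none & $0$ & $0$\\
$a_v$, for $v\in V_j$ & $\top,v$ & $s_j$ & $s_j-W$\\
$a_{vu}$, for $v\in V_j$ and $u$ adjacent to $v$ & $\top,v,u$ & $s_j$ & $s_j$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Overview.}
Only the actions $a_v$ create a surplus, namely $W$. The payment on $\top$ is common to all types, so by itself it extracts a sizable part of that surplus at only a few scales. At larger scales the principal must pay on $v$. She must then pay less on each neighbor $u$, or else the agent switches to $a_{vu}$.

\paragraph{Completeness.}
Let $S$ be a maximum independent set. For each $j$ and $v\in S\cap V_j$, set $p_v:=1-W/s_j\in[0,1)$. Set all other payments to zero. Every action reaches at most one vertex of $S$, so its expected payment is at most its expected reward. Hence $\pi_j\ge0$ for all $j$.

Suppose $v\in S\cap V_j$. Action $a_v$ gives type $j$ utility $0$, and no action gives him more. Indeed, $\bar a$ and the other actions $a_{v'}$ are unpaid, because $V_j$ is a clique. The remaining actions cost $s_j$ and pay at most $s_j$. As $a_v$ leaves $W$ to the principal and ties favor her, $\pi_j\ge W$. There are $|S|$ such types, so $\ell\cdot OPT\ge W\,\IS(G)$.

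\paragraph{Soundness.}
Fix any contract $p$ and let $\beta:=1-p_\top$. For an upper bound on $\sum_j\pi_j$, we may discard the types with $\pi_j\le0$. By Observation~\ref{obs:welfare}, each remaining type $j$ plays some $a_v$. He is paid at least $s_jp_\top$ in expectation, so
\begin{equation}\label{eq:cap}
0<\pi_j\le\min\{W,\beta s_j\}.
\end{equation}
Call $j$ \emph{small} if $\beta s_j\le2W$, and \emph{large} otherwise. The scales are powers of two, and each is shared by at most $\lceil\ell/K\rceil$ types. By \eqref{eq:cap}, the small types contribute at most
\[
\lceil\ell/K\rceil\,(2W+W+W/2+\cdots)=4W\lceil\ell/K\rceil.
\]

Now let a large type $j$ play $a_v$. He weakly prefers $a_v$ to $\bar a$, that is, $s_j(p_\top+p_v-2p_\bot)\ge s_j-W$. Since $p_\bot\ge0$, this gives
\begin{equation}\label{eq:work}
p_v-p_\bot\ge\beta-W/s_j .
\end{equation}
He also weakly prefers $a_v$ to $a_{vu}$ for every neighbor $u$ of $v$, that is,
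\begin{equation}\label{eq:deviate}
p_u-p_\bot\le W/s_j .
\end{equation}
Subtracting, $p_v-p_u\ge\beta-2W/s_j>0$. Thus $v$ is paid strictly more than each of its neighbors, and no two vertices with this property are adjacent. Different types choose from disjoint cliques, so there are at most $\IS(G)$ large types. By \eqref{eq:cap}, each contributes at most $W$. Altogether, $\sum_j\pi_j\le W\,\IS(G)+4W\lceil\ell/K\rceil$.
\end{proof}

\subsection{The Limits of Tractable Contracts}

Giving each type its own scale proves Theorem~5 of \citet{cmg21}.

\begin{theorem}\label{thm:mult}
For every $\epsilon>0$, it is \NP-hard to compute a contract with multiplicative loss $O(\ell^{1-\epsilon})$.
\end{theorem}

\begin{proof}
Assume $\epsilon<1$ and take $G$ from Theorem~\ref{thm:is}(b) with $\delta=\epsilon/3$. Apply Lemma~\ref{lem:reduction} with singleton cliques and $K=\ell=N$, so that $\IS(G)\le\ell\cdot OPT/W\le\IS(G)+4$. Take a contract with loss $O(\ell^{1-\epsilon})$ and multiply its utility by $\ell/W$. The result is $\Omega(N^{2\epsilon/3})$ if $\IS(G)\ge N^{1-\delta}$, and at most $N^{\epsilon/3}+4$ if $\IS(G)\le N^\delta$. This separates the two cases for all large $N$.
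\end{proof}

\subsection{The Limits of Bi-Approximations}

Using only $O(\rho)$ scales proves the negative half of the main result, Theorem~7 of \citet{cmg21}.

\begin{theorem}\label{thm:bi}
For every constant $\rho\ge1$, it is \NP-hard to compute a $(\rho,2^{-6\rho-6})$-bi-approximation. In particular, $(\rho,2^{-\omega(\rho)})$-bi-approximation is \NP-hard.
\end{theorem}

\begin{proof}
Take $(H,k)$ from Theorem~\ref{thm:is}(a) with $C=50\rho$. We use the usual passage to multicolored independent set \citep[see, e.g.,][]{fhrv09}. Let $G$ have vertex set $[k]\times V(H)$, with distinct vertices $(j,x)$ and $(j',x')$ adjacent if $j=j'$, or $x=x'$, or $xx'\in E(H)$. The sets $V_j:=\{j\}\times V(H)$ are cliques, and $\IS(G)=\min\{k,\IS(H)\}$.

Apply Lemma~\ref{lem:reduction} with $\ell=k$ and $K=\lceil5\rho\rceil$. Then $W\ge2^{-5\rho-2}$. Since $2^\rho\ge\rho$, it follows that $2^{-6\rho-6}\le W/(16\rho)$.

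If $\IS(H)\ge k$, then $OPT\ge W$, so a $(\rho,2^{-6\rho-6})$-bi-approximation has utility at least $\frac{15}{16}\cdot\frac W\rho$. If instead $1\le\IS(H)\le k/C$, then every contract has utility at most
\[
\frac Wk\left(\IS(H)+4+\frac{4k}{K}\right)\le W\left(\frac5C+\frac4K\right)\le\frac{9}{10}\cdot\frac W\rho .
\]
Evaluating the computed contract therefore tells the two cases apart.
\end{proof}

The additive term given in the original proof is $2^{-8\rho-4}$. This is at most $2^{-6\rho-6}$ for all $\rho\ge1$, so Theorem~\ref{thm:bi} covers it.

\section{The Case of Two Actions}\label{sec:two}

To reduce the number of actions, we merge the deviations at each vertex into one action and give it to a separate type.

\begin{theorem}\label{thm:two}
For every $\epsilon>0$, it is \NP-hard to compute a contract with multiplicative loss $O(\ell^{1-\epsilon})$, even when $|A|=2$.
\end{theorem}

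\begin{proof}
Given a graph $G$ on vertex set $[N]$, let $W:=2^{-N-1}$. We build an instance with $\ell=2N$ types such that
\[
\IS(G)\le\frac{\ell}{W}\,OPT\le\IS(G)+\log_2N+5 .
\]
The theorem then follows as in the proof of Theorem~\ref{thm:mult}.

\paragraph{Construction.}
Outcomes and rewards are those of Lemma~\ref{lem:reduction}. Each vertex $v$ has two types, a \emph{worker} and a \emph{guard}, and all types are equally likely. The worker has the actions $\bar a$ and $a_v$, with scale $s_v:=2^{-v-1}\in[W,\frac14]$. The guard has $\bar a$ and an action $b_v$ of cost $\frac13$. Action $b_v$ reaches each of $\top$ and $v$ with probability $\frac13$, each neighbor of $v$ with probability $\frac1{3N}$, and $\bot$ otherwise.

\paragraph{Completeness.}
Pay $p_v:=1-W/s_v$ on a maximum independent set $S$ and zero elsewhere. As before, each worker in $S$ yields at least $W$, and the other workers yield at least $0$. Action $b_v$ is paid either on $v$ or on neighbors of $v$, never on both. Its expected payment is thus at most its expected reward $\frac13$, so each guard yields at least $0$.

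\paragraph{Soundness.}
Fix $p$ and let $\beta:=1-p_\top$. Both actions of a guard have cost equal to expected reward. Hence the principal loses exactly the guard's utility, which is non-negative.

Discard the workers that yield at most $0$. Each remaining worker $v$ plays $a_v$ and satisfies \eqref{eq:cap} and \eqref{eq:work}. Call him \emph{small} if $\beta s_v\le4NW$, and \emph{large} otherwise. At most $\log_2N+3$ of the numbers $\beta s_v$ lie in $(W,4NW]$, and those in $(0,W]$ sum to at most $2W$. So the small workers yield at most $(\log_2N+5)W$ in total.

If $v$ is large, then $\beta>16NW$, and \eqref{eq:work} gives $p_v>\beta-\frac{\beta}{4N}\ge\frac{3\beta}{4}$. If $v$ also has a large neighbor $u$, then $b_v$ gives the guard of $v$ utility at least
\[
\frac13\left(p_\top+p_v+\frac{p_u}{N}-1\right)>\frac13\left(-\frac{\beta}{4N}+\frac{3\beta}{4N}\right)=\frac{\beta}{6N}>W .
\]
The principal then loses more on the guard of $v$ than she earns from its worker. The large workers with no large neighbor form an independent set, and so they yield at most $W\,\IS(G)$ in total.
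\end{proof}

\section{Discussion}

Theorems~\ref{thm:linear} and~\ref{thm:bi} together say that the best additive loss attainable in polynomial time is $2^{-\Theta(\rho)}$, unless $\textsf{P}=\NP$, and that linear contracts attain it. The two proofs reflect the same fact. The welfare is spread over about $\rho$ dyadic scales, and a single share collects roughly one of them. Collecting many at once requires paying on individual outcomes, and choosing those outcomes is an independent set problem.

The constants in the two exponents still differ. Moreover, the instances of Theorem~\ref{thm:two} have exponentially small utilities, so they do not show whether Theorem~\ref{thm:bi} holds with two actions.

\begin{thebibliography}{99}

\bibitem[Arora and Safra(1998)]{as98}
S.~Arora and S.~Safra. Probabilistic checking of proofs: A new characterization of NP. \emph{Journal of the ACM}, 45(1), 1998.

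\bibitem[Bernasconi et~al.(2025)]{bcc25}
M.~Bernasconi, M.~Castiglioni, and A.~Celli. Single-dimensional contract design: Efficient algorithms and learning. arXiv:2502.11661, 2025.

\bibitem[Castiglioni et~al.(2021)]{cmg21}
M.~Castiglioni, A.~Marchesi, and N.~Gatti. Bayesian agency: Linear versus tractable contracts. arXiv:2106.00319, 2021.

\bibitem[Castiglioni et~al.(2022)]{cmg22}
M.~Castiglioni, A.~Marchesi, and N.~Gatti. Designing menus of contracts efficiently: The power of randomization. arXiv:2202.10966, 2022.

\bibitem[Castiglioni et~al.(2024)]{cclxz25}
M.~Castiglioni, J.~Chen, M.~Li, H.~Xu, and S.~Zuo. A reduction from multi-parameter to single-parameter Bayesian contract design. arXiv:2404.03476, 2024.

\bibitem[D\"utting et~al.(2019)]{drt19}
P.~D\"utting, T.~Roughgarden, and I.~Talgam-Cohen. Simple versus optimal contracts. In \emph{EC}, 2019. arXiv:1808.03713.

\bibitem[D\"utting et~al.(2024)]{dft24}
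P.~D\"utting, M.~Feldman, and I.~Talgam-Cohen. Algorithmic contract theory: A survey. \emph{Foundations and Trends in Theoretical Computer Science}, 16(3--4):211--412, 2024.

\bibitem[Feige et~al.(1996)]{fglss96}
U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{Journal of the ACM}, 43(2), 1996.

\bibitem[Fellows et~al.(2009)]{fhrv09}
M.~Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette. On the parameterized complexity of multiple-interval graph problems. \emph{Theoretical Computer Science}, 410(1), 2009.

\bibitem[Guruganesh et~al.(2021)]{gsw21}
G.~Guruganesh, J.~Schneider, and J.~Wang. Contracts under moral hazard and adverse selection. In \emph{EC}, 2021. arXiv:2010.06742.

\bibitem[H{\aa}stad(1999)]{hastad99}
J.~H{\aa}stad. Clique is hard to approximate within $n^{1-\epsilon}$. \emph{Acta Mathematica}, 182, 1999.

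\bibitem[Zuckerman(2007)]{zuckerman07}
D.~Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory of Computing}, 3, 2007.

\end{thebibliography}
\end{document}
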